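\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,theorem}

\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace*{2mm}$\square$\medskip}
\newenvironment{demo}[1]{\noindent{\scshape Proof of #1.}}{\hspace*{2mm}$\square$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}

\title{Coexistence of hosts and pathogens in the \\ generalized stacked contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized stacked contact process of Foxall and Lanchier, hosts colonize the empty sites of the integer lattice while a pathogen spreads among them and lowers their fertility. When the infected hosts have a subcritical birth rate and never recover, the mean-field model predicts coexistence for large infection rates, but the pathogen always dies out in one dimension. We prove that, in every dimension $d\ge2$, hosts and pathogens coexist whenever the infection rate is larger than a constant and smaller than the birth rate of the healthy hosts. We also prove that, in every dimension, such a pathogen cannot drive a supercritical host population to extinction if its infection rate is smaller than this birth rate. The interactions are between nearest neighbors, there is no stirring, and the initial configuration only needs to contain both types. The results apply in particular to the sterilizing pathogen of Sato, Matsuda and Sasaki, and to the lattice Lotka--Volterra predator-prey model.
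\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the coexistence of a host and its pathogen in the generalized stacked contact process of Foxall and Lanchier~\cite{FL}, which extends a model of Court, Blythe and Allen~\cite{CBA}. Each site of $\Z^d$ is empty (state~0), occupied by a healthy host (state~1), or occupied by an infected host (state~2). Write $\xi_t$ for the configuration at time $t$, and $f_i(x,\xi)$ for the proportion of the $2d$ nearest neighbors of $x$ that are in state $i$. Site $x$ flips
\begin{equation}
\label{eq:rates}
\begin{array}{rclcrcl}
0\ \to\ 1 & \hbox{at rate} & \lambda_{10}\,f_1(x,\xi) & \quad & 1\ \to\ 0 & \hbox{at rate} & \mu \\[2pt]
0\ \to\ 2 & \hbox{at rate} & \lambda_{20}\,f_2(x,\xi) & & 2\ \to\ 0 & \hbox{at rate} & 1 \\[2pt]
1\ \to\ 2 & \hbox{at rate} & \lambda_{21}\,f_2(x,\xi) & & 2\ \to\ 1 & \hbox{at rate} & \delta.
\end{array}
\end{equation}
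Thus $\lambda_{10}$ and $\lambda_{20}$ are the birth rates of healthy and infected hosts, $\lambda_{21}$ is the infection rate, and $\delta$ is the recovery rate. In~\cite{FL}, $\mu=1$. We allow any $\mu\in[0,1]$, so that the pathogen may also increase mortality. The family then contains two older models, both with $\lambda_{20}=\delta=0$. The first is the model of a sterilizing disease introduced by Sato, Matsuda and Sasaki~\cite{SMS}. The second, in which also $\mu=0$, is the lattice Lotka--Volterra model~\cite{ST,MGT}, where the 1s are prey and the 2s are predators.

\medskip\noindent{\bf Mean-field approximation.}
If correlations between sites are ignored, the densities $u_i$ of the three states satisfy
$$
\begin{array}{rcl}
u_1' &=& \lambda_{10}\,u_0u_1-\mu u_1+\delta u_2-\lambda_{21}\,u_1u_2 \\[2pt]
u_2' &=& \lambda_{20}\,u_0u_2-(1+\delta)\,u_2+\lambda_{21}\,u_1u_2 .
\end{array}
$$
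Take $\mu=1$ and $\lambda_{10}>1>\lambda_{20}$, so that the healthy hosts can maintain themselves by births and the infected hosts cannot. According to~\cite[Theorem~1]{FL}, the two types coexist exactly when
$$ \lambda_{20}/\lambda_{10}+\lambda_{21}\,(1-1/\lambda_{10})>1+\delta, $$
which is the condition for a rare pathogen to invade the healthy equilibrium. The hosts survive whatever the infection rate.

\medskip\noindent{\bf Spatial stochastic process.}
Let $\lambda_c$ be the critical birth rate of the contact process with death rate one. On the lattice, the corresponding parameter region is $\lambda_{10}>\lambda_c>\lambda_{20}$, and Foxall and Lanchier ask whether the two types coexist there. They prove that the pathogen dies out, for every infection rate, when $d=1$ and $\delta=0$. Andjel and Schinazi~\cite{AS} had obtained the same conclusion for the one-dimensional predator-prey model. For $d\ge2$, it is suggested in~\cite{FL} that coexistence holds when $\delta>0$ and both $\lambda_{10}$ and $\lambda_{21}$ are large. Even the survival of the hosts is in doubt, since pair approximations and simulations in~\cite{SMS} predict that, in two dimensions, a sufficiently infectious pathogen drives them to extinction.

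The coexistence results known for related systems use features that~\eqref{eq:rates} lacks when $\delta=0$ and $\lambda_{20}<\lambda_c$. Fast stirring~\cite{D02} and long range interactions~\cite{DL} bring the system close to a deterministic limit; see the survey~\cite{D09}. In the neutral case treated by Lanchier and Zhang~\cite{LZ}, the pathogen does not affect the set of occupied sites. In the forest fire model of Durrett and Neuhauser~\cite{DN}, healthy individuals appear spontaneously, and in the epidemic model of Konno, Schinazi and Tanemura~\cite{KST} they are produced by recovery. In the models of Schinazi~\cite{S97}, the two species can share a site. In our setting, by contrast, a type that disappears from a region can only return from outside, the pathogen destroys the population on which it depends, and the process is not attractive. To our knowledge, coexistence was not known for any choice of the rates with $\delta=0$ and $\lambda_{20}<\lambda_c$, in any dimension.

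We assume throughout that
\begin{equation}
\label{eq:assumption}
\lambda_{10}>\max\,(\mu\lambda_c,\lambda_{20},\lambda_{21}) \qquad\hbox{and}\qquad (\lambda_{20}<\lambda_c \ \hbox{ or }\ \delta>0).
\end{equation}
The condition $\lambda_{10}>\mu\lambda_c$ says that the hosts survive in the absence of the pathogen. In the region considered above, \eqref{eq:assumption} reduces to $\lambda_{21}<\lambda_{10}$. Our first result requires no parameter to be large or small.

\begin{theorem} --
\label{th:host}
Let $d\ge1$ and assume~\eqref{eq:assumption}. If the initial configuration contains a healthy host, then
$$ \liminf_{t\to\infty}\,P(\xi_t(x)=1)>0 \quad\hbox{for all}\quad x\in\Z^d. $$
\end{theorem}

In particular, the extinction predicted in~\cite{SMS} cannot occur unless the infection rate is at least the birth rate of the healthy hosts. Our main result is the following.

\begin{theorem} --
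\label{th:coex}
For each $d\ge2$ there is a constant $\kappa_d$, depending only on $d$, with the following property. Assume~\eqref{eq:assumption} and $\lambda_{21}\ge\kappa_d\,(1+\delta)$. If the initial configuration contains a healthy host and an infected host, then
$$ \liminf_{t\to\infty}\,P(\xi_t(x)=1)>0 \quad\hbox{and}\quad \liminf_{t\to\infty}\,P(\xi_t(x)=2)>0 \quad\hbox{for all}\quad x\in\Z^d. $$
\end{theorem}

We may take $\kappa_d>\lambda_c$. For a sterilizing pathogen without recovery, and for the predator-prey model, the hypotheses then read $\kappa_d\le\lambda_{21}<\lambda_{10}$. By~\cite{FL,AS}, the restriction $d\ge2$ is necessary. The lower bound on $\lambda_{21}$ is of the right order in $\delta$, because comparison with a contact process shows that the pathogen dies out when $\max\,(\lambda_{20},\lambda_{21})\le(1+\delta)\lambda_c$. We make no attempt to optimize $\kappa_d$, and our arguments say nothing about the case $\lambda_{21}\ge\lambda_{10}$.

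The proofs show more, namely that a type that keeps spreading is eventually present everywhere. Define two sets of states by
$$ H=\{1\} \ \hbox{ if } \delta=0, \qquad H=\{1,2\} \ \hbox{ if } \delta>0, \qquad I=\{2\}. $$
For $A=H$ or $A=I$, call a site an \emph{$A$-site} if its state belongs to $A$. The $H$-sites are the hosts that are, or can become, healthy. Let $S_H$ be the event that there are $H$-sites at all times. Let $S_I$ be the event that, at infinitely many integer times, some healthy host has an infected neighbor. Then there are $c,C>0$ such that, for every initial configuration, every site $x$ and every $r\ge1$,
\begin{equation}
\label{eq:holes}
\limsup_{t\to\infty}\,P\big(S_A \hbox{ and $\xi_t$ has no $A$-site in } x+[-r,r]^d\big)\le C\exp\big(-c\,r^{d-1/2}\big).
\end{equation}
This holds for $A=H$ under the conditions on the parameters in Theorem~\ref{th:host}, and for $A=I$ under those in Theorem~\ref{th:coex}. It gives coexistence in the sense of~\cite{D09}.

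\begin{corollary} --
\label{cor:stationary}
For parameters as in Theorem~\ref{th:coex}, there is a translation invariant stationary distribution under which, almost surely, there are infinitely many 1s and infinitely many 2s. In fact, starting from any translation invariant distribution under which both types are almost surely present, every limit point of the time averages of the law of $\xi_t$ is such a distribution.
\end{corollary}

The proofs borrow several ideas. Durrett and Neuhauser~\cite{DN} used the fact that a fire which lasts for a long time has many chances to spread. The escape of a faster growth model from a slower one, measured in the norm given by the shape theorem, appears in the work of H\"aggstr\"om and Pemantle~\cite{HP}. It is also the theme of the chase-escape model~\cite{TKL}, in which sites are never vacated. We use block arguments~\cite{BD}, iterated over many scales in the spirit of G\'acs~\cite{G}, and the Lipschitz surfaces of Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS}.

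\section{Graphical representation}
\label{sec:GR}

Following Harris~\cite{H}, we construct the process from the independent Poisson processes listed in Table~\ref{tab:marks}, where $\lambda_*$ is a fixed number with $\max\,(\lambda_{20},\lambda_{21})<\lambda_*<\lambda_{10}$. Each 2-arrow carries an independent label, uniform on $[0,\lambda_*]$. The arrow is \emph{fertile} if its label is less than $\lambda_{20}$, and \emph{infectious} if its label is less than $\lambda_{21}$. The \emph{marks at} a site are the crosses and dots at this site together with the arrows pointing to it.

\begin{table}[t]
\centering
\begin{tabular}{clp{270pt}}
\hline
rate & mark & effect \\ \hline
$\lambda_{10}/2d$ & 1-arrow from $x$ to $y$ & if $x$ is healthy and $y$ is empty, $y$ becomes healthy \\
$\lambda_*/2d$ & 2-arrow from $x$ to $y$ & if $x$ is infected, $y$ becomes infected when it is empty and the arrow is fertile, or when it is healthy and the arrow is infectious \\
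$\mu$ & 1-cross at $x$ & if $x$ is healthy, it becomes empty \\
$1$ & 2-cross at $x$ & if $x$ is infected, it becomes empty \\
$\delta$ & dot at $x$ & if $x$ is infected, it becomes healthy \\ \hline
\end{tabular}
\caption{The Poisson processes attached to the oriented edges and to the sites.}
\label{tab:marks}
\end{table}

A \emph{chain in} a time interval $J$ is a piecewise constant map from a subinterval of $J$ to $\Z^d$ that jumps only along arrows. An \emph{$i$-path} is a chain that uses only $i$-arrows and meets no $i$-cross. Two facts follow from the table. First, a 1-path that starts from a healthy host and never sits on an infected site is healthy all along. Second, for $A=H$ or $I$, a site can only become an $A$-site through an arrow coming from an $A$-site. Hence every $A$-site at time $t$ is the endpoint of a chain of $A$-sites starting at time zero, which we call its \emph{lineage}. For $A=I$ the lineage is a 2-path, and each of its jumps either uses a fertile arrow or lands on a healthy host.

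From now on, $c$ and $C$ are positive constants that may depend on $d$ and on the rates, and may change from line to line. A quantity is \emph{negligible} in a parameter $L$ if it is $O(L^{-k})$ for every $k$. Such bounds are always uniform in the initial configuration and in the sites involved.

Let $\zeta_t^U$ be the set of sites reached at time $t$ by 1-paths from $U\times\{0\}$, and let $\zeta_t=\zeta_t^{\Z^d}$. This is a supercritical contact process if $\mu>0$, and Richardson's growth model if $\mu=0$. By self-duality and~\cite[Theorem~I.2.30]{L99}, for finite $U$,
\begin{equation}
\label{eq:survival}
P(\zeta_t\cap U=\varnothing)\le P(\zeta^U \hbox{ dies out})\le e^{-c|U|}.
\end{equation}
Let $\|\cdot\|$ be the norm whose unit ball is the asymptotic shape of $\zeta^{\{0\}}$, and let $B(x,r)$ be the set of sites $y$ with $\|y-x\|\le r$. Distances refer to this norm unless otherwise stated. It is invariant under the symmetries of the lattice, so balls centered at a site are connected. For each $\eta>0$,
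\begin{align}
P\big(\zeta^{\{0\}} \hbox{ survives, and $\zeta_t^{\{0\}}$ and $\zeta_t$ differ in } B(0,(1-\eta)t)\big) &\le Ce^{-ct}, \label{eq:coupled}\\
P\big(\zeta_s^{\{0\}}\not\subset B(0,(1+\eta)t) \hbox{ for some } s\le t\big) &\le Ce^{-ct}. \label{eq:outer}
\end{align}
For $\mu>0$ these estimates are due to Garet and Marchand~\cite[Theorems~1.1 and~1.4]{GM14}. For $\mu=0$ they are the large deviation bounds for first-passage percolation~\cite{GK}, in the form stated in~\cite[Proposition~2.1]{GM08}.

The 2-paths define a contact process with birth rate $\lambda_*$ and death rate one. When it is sped up by the factor $\lambda_{10}/\lambda_*$, its birth rate is $\lambda_{10}$ and its death rate exceeds $\mu$, so it is dominated by the process in~\eqref{eq:outer}. Choosing $\eta$ such that $w=(1+\eta)\lambda_*/\lambda_{10}<1$, we get
\begin{equation}
\label{eq:slow}
P(\hbox{some 2-path from $(0,0)$ leaves $B(0,wt)$ by time } t)\le Ce^{-ct}.
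\end{equation}
If $\delta=0$ then $\lambda_{20}<\lambda_c$, and the exponential decay of the subcritical contact process~\cite{BG} gives
\begin{equation}
\label{eq:sterile}
P(\hbox{some 2-path from $(0,0)$ reaches time $t$ using only fertile arrows})\le Ce^{-ct}.
\end{equation}
In a time interval of length $t$, the expected number of sequences of $k$ consecutive arrows that start, or end, at a given site is $((\lambda_{10}+\lambda_*)t)^k/k!$. Hence there is $V\ge2$ such that, for every site $y$ and every interval $J$ of length $t$,
\begin{equation}
\label{eq:speed}
P(\hbox{some chain in $J$ visits both $y$ and the complement of } B(y,Vt))\le Ce^{-ct}.
\end{equation}

\begin{lemma} --
\label{lem:local}
Fix $\xi_0$. Let $U_1,\dots,U_k$ be finite sets whose neighborhoods $U_i^+$ of radius $Vt$ are disjoint, and let $E_i$ be an event determined by the trajectory of the process in $U_i\times[0,t]$. Then
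$$ P(E_1\cap\dots\cap E_k)\le\prod_{i=1}^k\big(P(E_i)+C|U_i|\,e^{-ct}\big). $$
\end{lemma}
\begin{proof}
Let $N_i$ be the event that some chain in $[0,t]$ goes from the complement of $U_i^+$ to $U_i$. It depends only on the marks at $U_i^+$. Outside $N_i$, the trajectory in $U_i\times[0,t]$ is determined by these marks. The events $E_i\cup N_i$ are therefore independent, and~\eqref{eq:speed} bounds $P(N_i)$.
\end{proof}

Finally, to \emph{force} a sequence of $k$ possible flips in a finite set $\Pi$ means to require that, during a given unit time interval, the marks at $\Pi$ be exactly $k$ marks producing these flips in order, all the arrows having both ends in $\Pi$. The outcome in $\Pi$ is then deterministic, and this event has probability at least
\begin{equation}
\label{eq:forcing}
e^{-C|\Pi|}\,c^k/k!.
\end{equation}

\section{Proof of Theorem~\ref{th:host}}
\label{sec:host}

The proof rests on two observations. The first is that a healthy host at the boundary of a ball void of $H$-sites has a chance, bounded below uniformly in the radius, of sending descendants to the center, because they outrun the infection (Proposition~\ref{prop:host}). The second is that crossing such a ball takes a time proportional to its radius, during which the population is necessarily present. One successful invasion therefore leaves time for many further attempts, which turns a small probability into an overwhelming one (Proposition~\ref{prop:block}). A multiscale argument then gives~\eqref{eq:holes}.

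The same steps will be applied to the pathogen, so $A$ stands for either $H$ or $I$. The pathogen can only invade if there is a host nearby, which motivates the following definition. Let $L$ be a large integer. When $A=I$, a site $x$ is \emph{supplied} if there is an $H$-site $y\ne x$ with $\|y-x\|\le(\log L)^{3/4}$. When $A=H$, every site is supplied by convention.

We say that $A$ has the \emph{invasion property} if there is an integer $C_0\ge1$ such that the following holds for all large $L$. Let $z$ be a site, and assume that $\xi_0$ has an $A$-site closest to $z$ that is supplied and at distance $\rho\le L^2$ from $z$. Then there is an event $E$, determined by the marks up to time $L^{0.01}$, such that
\begin{equation}
\label{eq:invasion}
\begin{array}{l}
P(E)\ge L^{-0.01}, \quad\hbox{and} \\[3pt]
P\big(E \hbox{ and $B(z,L^{0.1})$ contains no $A$-site during } [0,C_0\rho]\big) \hbox{ is negligible in } L.
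\end{array}
\end{equation}
This is trivial when $\rho\le L^{0.1}$. Otherwise we translate the closest $A$-site to the origin, so that $\rho=\|z\|$. Let $u=z/\rho$ and define the \emph{depth} of a point $y$ by
$$ D(y)=\rho-\|y-z\|. $$
The depth is 1-Lipschitz, $D(su)=s$ for all real $s\le\rho$, and every $A$-site of $\xi_0$ has depth at most zero.

The hosts will follow the point $vtu$, at a speed $v$ between $w$ and one. Set
$$ g=\frac{1-w}2,\qquad v=1-g=w+g,\qquad \beta=\frac{g}{12V},\qquad \theta=\frac{\beta g}{10},\qquad K=\frac{20V}{g}. $$
Fix $\tau\le1/3$ such that $1/\tau$ is an integer; its value will only matter in the next section. For $t\in\tau\N$ with $t\ge1/\beta$, let $t'$ be the largest multiple of $\tau$ not exceeding $(1-\beta)t$, so that $\beta t\le t-t'\le2\beta t$. Let $G_t$ be the event that the following four conditions hold.
\begin{itemize}
\item[(a)] For $J=[0,t]$, $[0,\beta t]$ and $[t',t]$, every chain in $J$ that visits a site $y\in B(0,3Vt)$ stays in $B(y,V|J|)$.
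\item[(b)] Every 2-path starting at time zero from a site $y\in B(0,3Vt)$ stays in $B(y,wt)$ until time $t$. If $\delta=0$, no such path reaches time $\beta t$ using only fertile arrows.
\item[(c)] Every site of $\zeta_t\cap B(vtu,\theta t)$ is reached at time $t$ by a 1-path that starts at time $t'$ from $\zeta_{t'}\cap B(vt'u,\theta t')$.
\item[(d)] The set $\zeta_t\cap B(vtu,t^{0.01})$ is not empty.
\end{itemize}
The event $G_t$ is determined by the marks up to time $t$.

\begin{lemma} --
\label{lem:good}
The probability that $G_t$ fails is negligible in $t$.
\end{lemma}
\begin{proof}
Conditions (a), (b) and (d) are handled by \eqref{eq:survival}, \eqref{eq:slow}--\eqref{eq:speed} and union bounds. For (c), the ball $B(vt'u,\theta t')$ contains $q\ge c\sqrt t$ disjoint sets of $q$ sites each. By~\eqref{eq:survival}, outside an event of negligible probability, each of them meets $\zeta_{t'}$. By~\eqref{eq:survival} again and the Markov property, we may then assume that the process started at time $t'$ from some site $y'\in\zeta_{t'}\cap B(vt'u,\theta t')$ survives. Every $y\in B(vtu,\theta t)$ satisfies
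$$ \|y-y'\|\le v(t-t')+2\theta t\le(1-g/2)(t-t'). $$
By~\eqref{eq:coupled} and a union bound over $y'$, outside another event of negligible probability, every such $y$ that is reached at time $t$ from $\Z^d\times\{t'\}$ is reached from $(y',t')$. This gives (c).
\end{proof}

Let $n\ge1/\beta$ be an integer. A configuration is \emph{prepared} if
\begin{itemize}
\item[(P1)] all the sites of $B(0,2Vn)$ are healthy,
\item[(P2)] no site of $B(0,Kn)$ is infected,
\item[(P3)] every $A$-site $y$ satisfies $D(y)\le2Vn+\beta\|y\|$.
\end{itemize}
Let $\Delta_t=B(vtu,\theta\max\,(t,n))$.

\begin{lemma} --
\label{lem:escape}
Assume that $\xi_0$ is prepared and that $G_t$ occurs for all $t\in\tau\N$ with $t\ge n$. Then, for all $t\in\tau\N$ with $t\le\rho/v$, every site of $\zeta_t\cap\Delta_t$ is healthy at time $t$.
\end{lemma}
\begin{proof}
Let first $t\le n$, so that $\Delta_t\subset B(0,n)$. By condition (a) of $G_n$, a 1-path from time zero to $\Delta_t\times\{t\}$ stays in $B(0,2Vn)$, so it starts from a healthy host. It meets no infected site, because the lineage of such a site would start in $B(0,3Vn)$, contrary to (P2). Hence it is healthy all along.

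For $t>n$ we use induction. By (c), each site of $\zeta_t\cap\Delta_t$ is reached by a 1-path that starts from a healthy host at time $t'$. By (a), this path stays within distance $\theta t+2V\beta t\le gt/4$ of $vtu$. It is therefore enough to prove that $B(vtu,gt/4)$ contains no infected site during $[t',t]$.

Assume that a site $y$ of this ball is infected at such a time, and let $y_0$ be the starting point of its lineage of infected sites. Since $\|y\|\le t$, condition (a) gives $y_0\in B(0,3Vt)$, and then (b) gives $\|y-y_0\|\le wt$. Using (P2), we obtain
$$ Kn<\|y_0\|\le2t \qquad\hbox{and}\qquad D(y_0)\ge vt-gt/4-wt=3gt/4. $$
Every site $y_1\in B(y_0,2V\beta t)$ thus satisfies
$$ D(y_1)>gt/2>4Vt/K+3\beta t\ge2Vn+\beta\|y_1\|. $$
By (P3), the ball $B(y_0,2V\beta t)$ contains no $A$-site at time zero. If $2\in A$, this is a contradiction, since $y_0$ is infected. Otherwise $A=\{1\}$ and $\delta=0$. By (b), the lineage then jumps onto a healthy host by time $\beta t$. By (a), this host is within distance $V\beta t$ of $y_0$, and its own lineage starts from an $A$-site in $B(y_0,2V\beta t)$. This is again a contradiction.
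\end{proof}

A prepared configuration can be obtained by forcing. Let $Q$ be the smallest cube centered at the origin that contains all the sites of $B(0,3Kn)$ and their neighbors.

\begin{lemma} --
\label{lem:shield}
The following holds for $n$ large. Assume that every $A$-site of $\xi_0$ has depth at most zero. Let $\Pi\supset Q$ be finite, and force in $\Pi$ during $[0,1]$ a sequence of flips that creates no new $A$-site outside $B(0,3Kn)$. Then, with conditional probability at least $1/2$, every $A$-site $y\notin\Pi$ of $\xi_1$ satisfies $D(y)\le\beta\|y\|$.
\end{lemma}
\begin{proof}
Consider the chains in $[0,1]$ that use only arrows pointing outside $\Pi$. They are independent of the forcing. By~\eqref{eq:speed} with $t=\beta\|y\|/V\ge1$, the probability that one of them ends at some $y\notin\Pi$ and starts outside $B(y,\beta\|y\|)$ is at most $\sum_{y\notin Q}Ce^{-c\|y\|}\le1/2$. Assume that this does not happen, and follow the lineage of an $A$-site $y\notin\Pi$ backward from time one, until time zero or until it enters $\Pi$. Let $y_0$ be the site reached. If $y_0\in\Pi$, then $y_0$ has a neighbor outside $\Pi$, so $y_0\notin B(0,3Kn)$. In both cases $y_0$ is an $A$-site of $\xi_0$, and $D(y)\le D(y_0)+\|y-y_0\|\le\beta\|y\|$.
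\end{proof}

\begin{proposition} --
\label{prop:host}
The set $H$ has the invasion property.
\end{proposition}
\begin{proof}
Fix $n$ so large that Lemma~\ref{lem:shield} applies and $P(\bigcap_{t\ge n}G_t)\ge1/2$. Let $L^{0.1}<\rho\le L^2$. Force in $Q$ the recovery of the origin if it is infected (in which case $\delta>0$), then the death of all the other infected hosts, and then births that fill $B(0,2Vn)$ with healthy hosts. Afterwards, each $H$-site in $Q$ either lies in $B(0,2Vn)$ or was an $H$-site at time zero. By Lemma~\ref{lem:shield}, the configuration $\xi_1$ is prepared with a probability bounded below by a constant.

Restart the graphical representation, including the process $\zeta$, at time one. Let $E$ be the event that $\xi_1$ is prepared and that the shifted events $G_t$ occur for $n\le t\le L^{0.01}-1$. Then $P(E)\ge c\ge L^{-0.01}$. By Lemma~\ref{lem:good}, the probability that some $G_t$ with $t>L^{0.01}-1$ fails is negligible in $L$. If $E$ occurs and none of them fails, apply Lemma~\ref{lem:escape} and condition (d) to the largest $t\in\tau\N$ with $t\le\rho/v$. At time $1+t\le3\rho$, there is a healthy host within distance $t^{0.01}+1\le L^{0.1}$ of $z$.
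\end{proof}

We now turn to the second observation. In Lemmas~\ref{lem:trials} to~\ref{lem:sparse} and Proposition~\ref{prop:block}, we assume that $A$ has the invasion property. Let
$$ h=\lfloor L^{0.1}\rfloor,\qquad \ell=L^{0.2},\qquad R=L^{0.4}, $$
and say that $A$ \emph{holds} a set $U$ \emph{at time} $t$ if $U$ contains an $A$-site at every time in $[t,t+h]$.

\begin{lemma} --
\label{lem:trials}
Let $z\in\Z^d$ and $r\le L^2$. The following event has negligible probability: $A$ holds $B(z,r)$ at time zero, all the sites of $B(z,r)$ are supplied during $[0,h]$, and $B(z,L^{0.1})$ contains no $A$-site during $[0,h+C_0r]$.
\end{lemma}
\begin{proof}
Let $t_i=iL^{0.01}$ for $0\le i\le L^{0.08}$. Call $i$ eligible if, at time $t_i$, the ball $B(z,r)$ contains an $A$-site and all its sites are supplied. In that case, let $E_i$ be the event in~\eqref{eq:invasion} for the process restarted at time $t_i$. Otherwise let $E_i$ be the sure event. Then $E_i$ is determined at time $t_{i+1}$, and has conditional probability at least $L^{-0.01}$ given the past at time $t_i$. Hence the probability that no $E_i$ occurs is at most $\exp(-L^{0.07})$. On the event in the statement all the indices are eligible, so the lemma follows from the second part of~\eqref{eq:invasion} and a union bound over $i$.
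\end{proof}

When there is no vacant ball to invade, we need another way to exclude a sudden collapse of the population. We wait for the first vacant ball to appear, and invade it from a ball that is not yet vacant.

\begin{lemma} --
\label{lem:linger}
Assume that $\xi_0$ has at least $L^{0.05}$ $A$-sites $x_i$ at mutual distances larger than $4L^{0.3}$. The following event has negligible probability: all the sites of the balls $B(x_i,L^{0.3})$ are supplied during $[0,h+1]$, and none of these balls contains an $A$-site at every time in $[0,h+1]$.
\end{lemma}
\begin{proof}
Call $x=x_i$ successful if $B(x,L^{0.3})$ contains an $A$-site at every time in $[0,h+1]$, or contains a site that is not supplied at some such time. We claim that this has probability at least $L^{-0.01}/2$. Lemma~\ref{lem:local} then bounds the probability that no $x_i$ is successful by $(1-L^{-0.01}/4)^{L^{0.05}}$, which is negligible.

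Choose a site $x'$ with $3\ell\le\|x'-x\|\le4\ell$. Let $\sigma$ be the first time at which one of the disjoint balls $B(x,\ell)$ and $B(x',\ell)$ contains no $A$-site. If $\sigma>h+1$, then $x$ is successful. Otherwise, let $z$ be the center of the ball that is vacant at time $\sigma$. The other ball still contains an $A$-site, because $x$ is one at time zero and sites flip one at a time. So $z$ is within distance $5\ell$ of an $A$-site. If a closest one is not supplied, then $x$ is successful. If it is supplied, then by~\eqref{eq:invasion} and the strong Markov property, with conditional probability at least $\frac34L^{-0.01}$, there is an $A$-site in $B(z,L^{0.1})$ at some time $\sigma'\in[\sigma,\sigma+5C_0\ell]$.

The lineage of this site is outside $B(z,\ell)$ at time $\sigma$. Apply~\eqref{eq:speed} to the sites of $B(x,5\ell)$ and to the intervals $[0,h+1]$ and $[0,h+1+5C_0\ell]$. Outside an event of negligible probability, we find that $\sigma'>h+1$, because $V(h+1)<\ell/2$, and that the whole lineage stays in $B(x,C\ell)\subset B(x,L^{0.3})$. Then $x$ is successful, which proves the claim.
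\end{proof}

A configuration is \emph{$A$-dense at $x$} if $B(z,\sqrt L)$ contains an $A$-site for every site $z\in x+[-L,L]^d$. Fix an integer $K_1$ such that $[-3L,3L]^d\subset B(0,K_1L)$ for all $L$, and let
$$ \Lambda=B(0,6K_1L) \qquad\hbox{and}\qquad \Gamma=4C_0K_1. $$

\begin{proposition} --
\label{prop:block}
Assume that $\xi_0$ is $A$-dense at the origin. The probability that all the sites of $\Lambda$ are supplied during $[0,\Gamma L]$ and that one of the following statements fails is negligible.
\begin{itemize}
\item[(i)] The cube $[-3L,3L]^d$ contains an $A$-site at every time in $[0,\Gamma L]$.
\item[(ii)] The configuration $\xi_{\Gamma L}$ is $A$-dense at $Ly$ for all $y\in\Z^d$ with $|y|_\infty\le1$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume that the sites of $\Lambda$ are supplied during $[0,\Gamma L]$. We will apply Lemmas~\ref{lem:trials} and~\ref{lem:linger} at integer times. We will apply~\eqref{eq:speed} to sites of $\Lambda$ and to subintervals of $[0,3\Gamma L]$ with integer endpoints and length at least $h$. The number of possible applications is polynomial in $L$, so we may assume that none of the exceptional events occurs. We first prove the following for all sites $z\in B(0,K_1L)$, all integers $0\le t\le\Gamma L-h-1$ and $r\in\{R,2K_1L\}$:
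\begin{equation}
\label{eq:step}
\begin{array}{l}
\hbox{if $A$ holds $B(z,r)$ at time $t$,} \\
\hbox{then $A$ holds $B(z,R)$ at some integer time in } (t,t+2C_0r].
\end{array}
\end{equation}
{\bf Case 1.} At time $t$, every ball $B(z',\ell)$ with $z'\in B(z,R/2)$ contains an $A$-site. Taking the centers $z'$ along a coordinate line, we find at least $L^{0.05}$ $A$-sites $x_i$ at mutual distances larger than $4L^{0.3}$, with $B(x_i,L^{0.3})\subset B(z,R)$. By Lemma~\ref{lem:linger}, $A$ holds $B(z,R)$ at time $t+1$.

\smallskip\noindent
{\bf Case 2.} At time $t$, one of these balls $B(z',\ell)$ contains no $A$-site. Since $B(z,r)\subset B(z',2r)\subset\Lambda$, Lemma~\ref{lem:trials} gives an $A$-site in $B(z',L^{0.1})$ at some time $s\in[t,t+h+2C_0r]$. By~\eqref{eq:speed}, its lineage cannot be outside $B(z',\ell)$ at any time in $[s-h-2,s]$. Since it is outside this ball at time $t$, we have $t<s-h-2$. Therefore $A$ holds $B(z',\ell)\subset B(z,R)$ at time $\lfloor s\rfloor-h\in(t,t+2C_0r]$.

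\smallskip
This proves~\eqref{eq:step}. Next, for $z\in B(0,K_1L)$,
\begin{equation}
\label{eq:maintain}
\begin{array}{l}
\hbox{if $A$ holds $B(z,R)$ at an integer time $t_0\le\Gamma L$,} \\
\hbox{then $B(z,\sqrt L)$ contains an $A$-site at every time } s\in[t_0,\Gamma L].
\end{array}
\end{equation}
Indeed, let $t\le s$ be the last integer time at which $A$ holds $B(z,R)$. There is nothing to prove if $s\le t+h$. Otherwise $t\le\Gamma L-h-1$, and by~\eqref{eq:step} there is an $A$-site in $B(z,R)$ at some time in $(s,t+2C_0R]$. By~\eqref{eq:speed}, its lineage is in $B(z,CR)\subset B(z,\sqrt L)$ at time $s$.

Finally, since $\xi_0$ is $A$-dense at the origin, Lemma~\ref{lem:linger} shows that $A$ holds $B(x,R)$ at time zero for some $x\in[-2L,2L]^d$. Statement (i) follows from~\eqref{eq:maintain}. For each site $z\in[-2L,2L]^d$ we have $B(x,R)\subset B(z,2K_1L)$, so by~\eqref{eq:step}, $A$ holds $B(z,R)$ at some integer time not exceeding $\Gamma L$. Statement (ii) follows from~\eqref{eq:maintain} as well.
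\end{proof}

It remains to iterate this estimate. We need the probability of a vacant region to decay faster than exponentially in its radius when $d\ge2$, as this is what will keep the pathogen supplied. Call a random set $X\subset\Z^d\times\N$ \emph{$\ep$-sparse} if, for every initial configuration,
$$ P(F\subset X)\le\ep^{|F|} \quad\hbox{for all finite } F. $$
Let $\ep\le1$. Summing over the ways of splitting $F$ in two shows that the union of two $\ep$-sparse sets is $2\sqrt\ep$-sparse. Suppose also that each point $p$ is assigned a set $U_p$ of at most $a$ points, and that no point belongs to more than $b$ of these sets. If $X$ is $\ep$-sparse, then
\begin{equation}
\label{eq:coarse}
\{p:|U_p\cap X|\ge m\} \quad\hbox{is}\quad a^m\ep^{m/b}\hbox{-sparse}.
\end{equation}
Indeed, there are at most $a^{m|F|}$ ways to choose $m$ points in $U_p$ for each $p\in F$, and every choice involves at least $m|F|/b$ distinct points.

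Let $X_A(L)$ be the set of $(y,k)\in\Z^d\times\N$ such that $\xi_{k\Gamma L}$ is $A$-dense at $Ly$ and the exceptional event of Proposition~\ref{prop:block}, translated by $(Ly,k\Gamma L)$, occurs.

\begin{lemma} --
\label{lem:sparse}
The set $X_A(L)$ is $\ep$-sparse for some $\ep$ that is negligible in $L$.
\end{lemma}
\begin{proof}
The event $(y,k)\in X_A(L)$ is determined by the trajectory in $B(Ly,7K_1L)$ during the interval $[k\Gamma L,(k+1)\Gamma L]$. Its conditional probability given the past at time $k\Gamma L$ is negligible. Every finite $F$ has a subset of size at least $c|F|$ in which the points with the same time coordinate are far enough apart for Lemma~\ref{lem:local} to apply, where $c$ does not depend on $L$. We conclude by conditioning successively on the past at the times $k\Gamma L$.
\end{proof}

A \emph{scheme} for $A$ with parameters $(L,T,\ep)$ consists of a set $W$ of configurations, determined by finitely many sites, and an $\ep$-sparse set of \emph{defects}, with the following property. Call $(y,k)\in\Z^d\times\N$ \emph{wet} if $\xi_{kT}(Ly+\cdot)\in W$. Whenever $(y,k)$ is wet and is not a defect,
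\begin{itemize}
\item all the points $(y',k+1)$ with $|y'-y|_\infty\le1$ are wet, and
\item the cube $Ly+[-3L,3L]^d$ contains an $A$-site at every time in $[kT,(k+1)T]$.
\end{itemize}
Fix an even integer $M$ with $\sqrt M\ge4\cdot3^d$, and let
$$ m=M^d/2,\qquad N=3Mm,\qquad \ep_*=((3M)^dN)^{-m}. $$

\begin{lemma} --
\label{lem:renorm}
Consider a scheme with parameters $(L,T,\ep)$, where $\ep\le\ep_*$. Let $W'$ be the set of configurations $\xi$ such that $\xi(Ly+\cdot)\in W$ for at least $m$ points $y\in[0,M)^d$. Then $W'$, with suitable defects, is a scheme with parameters $(ML,NT,\ep^{M^{d-1/2}})$.
\end{lemma}
\begin{proof}
Declare $(y,k)$ to be a new defect if the box
$$ \big(My+[-M,2M)^d\big)\times[kN,(k+1)N) $$
contains at least $m$ old defects. Since $m/3^d\ge2M^{d-1/2}$, the required sparseness follows from~\eqref{eq:coarse} with $a=(3M)^dN$ and $b=3^d$.

Assume that $(y,k)$ is wet and is not a defect in the new sense. The central cube $My+[0,M)^d$ then contains $m$ points that are wet in the old sense at time $kN$. The column of the box above one of them has no defect, so it is wet all along. This gives the second property of a scheme. Moreover, the box is a stack of $m$ layers of height $3M$, one of which has no defect. Starting from the wet column, all the points of $My+[-M,2M)^d$ become wet by the end of this layer. In each of the $3^d$ cubes of side $M$ that form this set, more than $M^d-m=m$ columns have no defect, and they remain wet until time $(k+1)N$. This gives the first property.
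\end{proof}

Iterating the lemma produces schemes of all \emph{levels} $i\ge0$, with sets $W_i$ and parameters
$$ L_i=M^iL,\qquad T_i=N^iT,\qquad \ep_i=\ep^{M^{i(d-1/2)}}=\exp\big(-c\,L_i^{d-1/2}\big). $$

\begin{lemma} --
\label{lem:tails}
Consider a scheme for $A$ with $\ep\le\ep_*$. There are $c,C>0$ such that, for all $k$, all $\xi_0\in W_k$, all $x\in\Z^d$ and all $r\ge1$,
\begin{equation}
\label{eq:tails}
\limsup_{t\to\infty}\,P\big(\xi_t \hbox{ has no $A$-site in } x+[-r,r]^d\big)\le C\ep_k+C\exp\big(-c\,r^{d-1/2}\big).
\end{equation}
Moreover, \eqref{eq:holes} holds provided that, almost surely on $S_A$, for each $k$ there is an integer time at which some translate of the configuration belongs to $W_k$.
\end{lemma}
\begin{proof}
We first go up in scale. Outside an event of probability at most $C\sum_{i\ge k}\ep_i\le C\ep_k$, there is no defect of any level $i\ge k$ in $[-M,2M)^d\times[0,N)$. Then $(0,1)$ is wet at level $k$. If $(0,1)$ is wet at level $i\ge k$, then so are all the points of $[0,M)^d\times\{N\}$, and therefore $(0,1)$ is wet at level $i+1$. Hence $(0,1)$ is wet at all levels $i\ge k$.

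We now go down. Increasing $C$ if necessary, we may assume that $r\ge4L$. Let $j$ be the largest integer with $4L_j\le r$. Let $y_i=\lfloor x/L_i\rfloor$, coordinate by coordinate, and $n_i=\lfloor t/T_i\rfloor$. Let $i^*$ be the largest $i$ with $n_i\ge3$, so that $n_{i^*}<3N$. For large $t$, we have $i^*\ge\max\,(j,k)$ and $|y_{i^*}|_\infty\le1$. Outside an event of probability at most $C\ep_j$, for each $j\le i\le i^*$ there is no defect of level $i$ in
$$ \big(y_i+[-M,M]^d\big)\times[n_i-3N,n_i]. $$
Then $(y_i,n_i-1)$ is wet at level $i$ for all $j\le i\le i^*$. For $i=i^*$, this holds because $(0,1)$ is wet. If it holds at level $i+1$, then at level $i$ there is a wet point $(y,N(n_{i+1}-1))$ with $|y-y_i|_\infty<M$. Between $N-1$ and $2N-2$ steps separate it from time $n_i-1$, so $(y_i,n_i-1)$ is wet.

In particular, $(y_j,n_j)$ is wet at level $j$ and is not a defect, so $x+[-4L_j,4L_j]^d$ contains an $A$-site at time $t$. This proves~\eqref{eq:tails}. For the last statement, apply the Markov property at the first integer time at which a translate of the configuration is in $W_k$, use~\eqref{eq:tails} and Fatou's lemma, and let $k\to\infty$.
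\end{proof}

\begin{demo}{Theorem~\ref{th:host}}
When $A=H$ all sites are supplied. By Proposition~\ref{prop:host} and Lemma~\ref{lem:sparse}, for a fixed large $L$, the configurations that are $H$-dense at the origin and the defects $X_H(L)$ form a scheme with $T=\Gamma L$ and $\ep\le\ep_*$. Write $W_k^H$ for its set of level $k$.

A configuration that is healthy on a sufficiently large cube around the origin belongs to $W_k^H$. By forcing, from any configuration with an $H$-site, a translate of $\xi_1$ belongs to $W_k^H$ with probability at least some $p_k>0$. By the conditional Borel--Cantelli lemma, the hypothesis in the last part of Lemma~\ref{lem:tails} is satisfied, which proves~\eqref{eq:holes} for $A=H$.

Now choose $k$ and $r$ so that the right-hand side of~\eqref{eq:tails} is less than $1/2$. For all large $t$, the cube $x+[-r,r]^d$ contains an $H$-site at time $t-1$ with probability at least $p_k/2$. On this event we can force $x$ to be healthy at time $t$, with a probability that is bounded below.
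\end{demo}

\section{Proof of Theorem~\ref{th:coex}}
\label{sec:pathogen}

From now on $d\ge2$. The main task is to prove that $I$ has the invasion property. We keep the notation $z,\rho,u,n,Q$ and $\Delta_t$ of the previous section, with $A=I$. By Lemma~\ref{lem:escape}, the hosts can run ahead of all the pathogens toward $z$. We show that they leave behind them a connected trail of occupied sites along which the infection follows. The trail moves sideways over time so as to avoid the crosses and dots, which is where a second dimension is needed. It may be cut by other pathogens, but then these pathogens take over at a point closer to $z$.

By symmetry, assume that $z_1=|z|_\infty$. Then $u_1$ lies between two positive constants. For $j\in\Z$, let $\gamma_j$ be the integer part of $ju/u_1$, coordinate by coordinate. The first coordinate of $\gamma_j$ is $j$, and $|\gamma_{j+1}-\gamma_j|_\infty=1$. A \emph{cell} is a triple $(j,k,i)\in\Z\times\N\times\Z$. It has \emph{height} $i$, \emph{slot} $[k\tau,(k+1)\tau]$, and
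$$ \hbox{\emph{core}}\quad \gamma_j+ie_2+[-2,2]^d, \qquad \hbox{\emph{hull}}\quad \gamma_j+ie_2+[-3,3]^d. $$
Divide the slot into $2\cdot7^d$ equal pieces. The cell is \emph{open} if its hull contains no cross and no dot during the slot and if, during each piece, every oriented edge of the hull carries a 1-arrow and an infectious 2-arrow. Otherwise it is \emph{closed}.

The first condition fails with probability at most $7^d(2+\delta)\tau$. Since $\lambda_{10}>\lambda_{21}$, the second fails with probability at most $C_d\exp(-c_d\lambda_{21}\tau)$, where $c_d$ and $C_d$ depend only on $d$. We take $1/\tau=\lceil a_d(1+\delta)\rceil$ with $a_d\ge3$ large, and then $\kappa_d$ large, both depending only on $d$, so that
\begin{equation}
\label{eq:closed}
P(\hbox{a given cell is closed})\le10^{-338} \quad\hbox{whenever}\quad \lambda_{21}\ge\kappa_d\,(1+\delta).
\end{equation}

\begin{lemma} --
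\label{lem:cell}
Consider an open cell whose core is fully occupied at the beginning of the slot. At the end of the slot, either the hull is fully occupied or the core is fully infected. The latter holds whenever the core initially contains an infected site.
\end{lemma}
\begin{proof}
During the slot, the occupied sites of the hull remain occupied and the infected sites remain infected. Consider the connected component of occupied sites of the hull that contains the core. If it has no infected site at the middle of the slot, then it was healthy during the first half. It then gained at least one site in each piece until it filled the hull. Otherwise, the infectious arrows of the second half spread the infection to the whole component, and in particular to the core.
\end{proof}

The next construction is that of~\cite{DDGHS}; we give the details because we need it in terms of local events. An \emph{admissible step} goes from a closed cell $(j,k,i)$ up to $(j,k,i+1)$, or from any cell $(j,k,i)$ down to one of the cells $(j\pm1,k,i-1)$ and $(j,k\pm1,i-1)$. Let $F(j,k)\ge0$ be the supremum of the heights $i$ such that $(j,k,i)$ can be reached from a cell of height zero by admissible steps. For $t\ge1$, let $G_t'$ be the event that there is no self-avoiding sequence of $q$ admissible steps, with $t^{0.01}\le q\le t$, from a cell of height zero to a cell $(j,k,i)$ with $i\ge0$ and $|j|+k\le t$. Since $(2t+1)\tau\le t$, this event is determined by the marks up to time $t$.

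\begin{lemma} --
\label{lem:surface}
The probability that $G_t'$ fails is negligible in $t$. If $G_t'$ occurs for all integers $t\ge n$, then for all $j$ and $k$,
\begin{equation}
\label{eq:height}
F(j,k)\le\max\,(n,|j|+k)^{0.01},
\end{equation}
the cell $(j,k,F(j,k))$ is open, and $F$ changes by at most one when $j$ or $k$ changes by one.
\end{lemma}
\begin{proof}
There are at most $5^q$ possible sequences of $q$ steps that start at height zero and end above a given $(j,k)$. If such a sequence is admissible, self-avoiding and ends at a nonnegative height, then it visits at least $q/2$ distinct closed cells. A cell shares marks with at most $13^2=169$ cells, itself included, so by~\eqref{eq:closed} this has probability at most $10^{-q}$. Summing $2^{-q}$ over $q\ge t^{0.01}$ and over $(j,k)$ gives the first statement.

If $(j,k,i)$ with $i\ge0$ can be reached, then it can be reached by a self-avoiding sequence of $q\ge i$ steps. With $t=\max\,(n,|j|+k,q)$, the event $G_t'$ gives $q<t^{0.01}$. Thus $t\ne q$, and~\eqref{eq:height} follows. The cell $(j,k,F(j,k))$ is open because one cannot step up from it, and the last property follows from the downward steps.
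\end{proof}

Let $j_0=\lfloor2Knu_1\rfloor$ and consider the segment
$$ \Upsilon=\{\gamma_{-j_0}+ie_2:0\le i\le\sqrt n\}. $$
It lies within distance $C\sqrt n$ of the point $-2Knu$. For $n$ large, it is therefore contained in $B(0,3Kn)\setminus B(0,Kn)$ and all its sites have negative depth. Call a configuration \emph{ignited} if it is infected on $\Upsilon$, healthy on $Q\setminus\Upsilon$, and satisfies (P3) with $A=I$. An ignited configuration is prepared.

\begin{lemma} --
\label{lem:chase}
The following holds for $n$ large and $\rho\ge n$. If $\xi_0$ is ignited and the events $G_t$ and $G_t'$ occur for all $t\in\tau\N$ with $t\ge n$, then $B(z,C\rho^{0.01})$ contains an infected site at some time in $[0,C\rho]$.
\end{lemma}
\begin{proof}
Let $x_{j,k}=\gamma_j+F(j,k)e_2$, and let $U_{j,k}$ and $U_{j,k}^+$ be the core and the hull of the open cell $(j,k,F(j,k))$. By Lemma~\ref{lem:surface},
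\begin{equation}
\label{eq:nested}
x_{j-1,k}\in U_{j,k},\qquad x_{j,k+1}\in U_{j,k},\qquad U_{j,k+1}\subset U_{j,k}^+.
\end{equation}
If the core of an open cell is contained in $\zeta$ at the beginning of the slot, then so is its hull at the end. Since $\zeta_0=\Z^d$, induction gives $U_{j,k}\subset\zeta_{k\tau}$ for all $j$ and $k$. The index of the front of the hosts at time $k\tau$ is
$$ b_k=\lfloor v\tau u_1\min\,(k,k_1)\rfloor \quad\hbox{where}\quad k_1=\lfloor\rho/(v\tau)\rfloor. $$
Let $1\le k\le k_1$ and $b_{k-1}\le j\le b_k$. By~\eqref{eq:height}, the core $U_{j,k}$ lies within distance $C\max\,(n,k)^{0.01}$ of $vk\tau u$, so it is contained in $\Delta_{k\tau}$ if $n$ is large. Lemma~\ref{lem:escape} implies that
\begin{equation}
\label{eq:front}
U_{j,k} \hbox{ is healthy at time $k\tau$ whenever $1\le k\le k_1$ and } b_{k-1}\le j\le b_k.
\end{equation}
Call $(j,k)$ \emph{active} if $j\le b_k$ and if, at time $k\tau$, the site $x_{j,k}$ is infected and the cores $U_{j',k}$ with $j<j'\le b_k$ are fully occupied. By~\eqref{eq:height}, for $n$ large, $x_{-j_0,0}\in\Upsilon$ and $U_{j',0}\subset Q$ for $-j_0<j'\le0$. Hence $(-j_0,0)$ is active.

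Assume that $(j,k)$ is active and $j<b_k$. By~\eqref{eq:nested} and Lemma~\ref{lem:cell}, the core $U_{j+1,k}$ is fully infected at time $(k+1)\tau$. Let $j^*$ be the largest index in $(j,b_k]$ such that $U_{j^*,k}$ is fully infected at that time. We check that $(j^*,k+1)$ is active. The site $x_{j^*,k+1}\in U_{j^*,k}$ is infected. For $j^*<j'\le b_k$, Lemma~\ref{lem:cell} shows that $U_{j',k}^+$ is fully occupied, and it contains $U_{j',k+1}$. For $b_k<j'\le b_{k+1}$, which is only possible when $k+1\le k_1$, the core $U_{j',k+1}$ is fully occupied by~\eqref{eq:front}.

The active index thus increases by at least one in each slot until it equals $b_k$. Since $b_k\le z_1$, this happens for some $k\le j_0+z_1\le C\rho$. By~\eqref{eq:front}, and because $-j_0<b_0$, it cannot happen with $k\le k_1$. So $x_{b_{k_1},k}$ is infected at time $k\tau$. Finally, $\|\gamma_{b_{k_1}}-z\|\le C$, and $F(b_{k_1},k)\le C\rho^{0.01}$ by~\eqref{eq:height}.
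\end{proof}

\begin{proposition} --
\label{prop:pathogen}
For parameters as in Theorem~\ref{th:coex}, the set $I$ has the invasion property.
\end{proposition}
\begin{proof}
Fix $n$ so large that Lemmas~\ref{lem:shield} and~\ref{lem:chase} apply and $P(\bigcap_{t\ge n}(G_t\cap G_t'))\ge1/2$. Let $L^{0.1}<\rho\le L^2$. The origin is infected and supplied, so there is an $H$-site $y\ne0$ with $\|y\|\le(\log L)^{3/4}$. Let $\Pi$ be the union of $Q$ and a shortest lattice path from $y$ to $Q$. Force in $\Pi$, in this order,
\begin{itemize}
\item the recovery of $y$ if it is infected (in which case $\delta>0$), and the death of all the remaining infected hosts except the one at the origin;
\item births that fill $\Pi\setminus\{0\}$ with healthy hosts;
\item the infection of all of $B(0,3Kn)$, followed by the death of the infected hosts outside $\Upsilon$;
\item births that fill $Q\setminus\Upsilon$ with healthy hosts.
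\end{itemize}
This is possible because $\Pi\setminus\{0\}$ and $Q\setminus\Upsilon$ are connected when $d\ge2$. Both $|\Pi|$ and the number of flips are at most $C(\log L)^{3/4}$. By~\eqref{eq:forcing} and Lemma~\ref{lem:shield}, for $L$ large, $\xi_1$ is ignited with probability at least
$$ \exp\big(-C(\log L)^{3/4}\log\log L\big)\ge2L^{-0.01}. $$
Let $E$ be the event that $\xi_1$ is ignited and that $G_t$ and $G_t'$, shifted to start at time one, occur for $n\le t\le L^{0.01}-1$. Then $P(E)\ge L^{-0.01}$. By Lemmas~\ref{lem:good} and~\ref{lem:surface}, the probability that one of the later events $G_t$ or $G_t'$ fails is negligible in $L$. Since $C\rho^{0.01}\le L^{0.1}$, Lemma~\ref{lem:chase} gives~\eqref{eq:invasion}.
\end{proof}

Proposition~\ref{prop:block} and Lemma~\ref{lem:sparse} now apply to the pathogen, as long as it is supplied. To guarantee this, we run the scheme of the hosts at a much smaller scale.

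\begin{lemma} --
\label{lem:scheme}
There is a scheme for $I$ with $\ep\le\ep_*$ whose set $W$ contains every configuration that, on a sufficiently large cube around the origin, is infected on $(3\Z)^d$ and healthy elsewhere.
\end{lemma}
\begin{proof}
Let $(L_j,T_j,\ep_j)$ be the parameters of the scheme of level $j$ for $H$, where $j$ is large. Since $d\ge2$, we have $\ep_j\le\exp(-cL_j^{3/2})$. Set
$$ L=L_j\,\big\lceil\exp\big(L_j^{7/5}\big)\big\rceil \qquad\hbox{and}\qquad T=\Gamma LT_j, $$
where $\Gamma$ is the constant of Proposition~\ref{prop:block} for $A=I$. As $j\to\infty$, the number $\ep_j$ is negligible in $L$, while $T_j\le L$ and $L_j=o((\log L)^{3/4})$. Fix an integer $K_2$, independent of $L$, with $\Lambda\subset[-(K_2-1)L,(K_2-1)L]^d$. Let $W$ be the set of configurations $\xi$ that are $I$-dense at the origin and satisfy
$$ \xi(x+\cdot)\in W_j^H \quad\hbox{for all}\quad x\in L_j\Z^d\cap[-K_2L,K_2L]^d. $$
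This set contains the configurations described in the statement. Declare $(y,k)$ to be a defect if
\begin{itemize}
\item there is a defect $(y',k')$ of level $j$ for $H$ with $|L_jy'-Ly|_\infty\le(K_2+1)L$ and $k'T_j\in[kT,(k+1)T)$, or
\item there is a point $(y,k')\in X_I(L)$ with $k'\Gamma L\in[kT,(k+1)T)$.
\end{itemize}
Apply~\eqref{eq:coarse} to each of these two kinds of defects, with $m=1$, $a\le L^C$ and $b\le C$, and take the union. This shows that the defects are $\ep$-sparse with $\ep$ negligible in $L$. In particular, $\ep\le\ep_*$ for $j$ large.

Assume that $(y,k)$ is wet and is not a defect. Then the host points $y'$ of level $j$ with $|L_jy'-Ly|_\infty\le K_2L$ remain wet throughout $[kT,(k+1)T]$. Since $T/T_j\ge L/L_j$, all those with $|L_jy'-Ly|_\infty\le(K_2+1)L$ are wet at time $(k+1)T$. For $x\in Ly+\Lambda$, choose $y'$ with $4L_j\le|L_jy'-x|_\infty\le5L_j$. The cube $L_jy'+[-3L_j,3L_j]^d$ does not contain $x$, lies within distance $CL_j\le(\log L)^{3/4}$ of $x$, and contains an $H$-site throughout $[kT,(k+1)T]$. So all the sites of $Ly+\Lambda$ are supplied during this interval.

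Since there is no defect of the second kind, statements (i) and (ii) of Proposition~\ref{prop:block} hold around $Ly$ in each of the $T_j$ successive periods of length $\Gamma L$. Hence $Ly+[-3L,3L]^d$ contains an infected site throughout $[kT,(k+1)T]$, and all the points $(y'',k+1)$ with $|y''-y|_\infty\le1$ are wet.
\end{proof}

\begin{demo}{Theorem~\ref{th:coex}}
Let $W_k^I$ be the set of level $k$ of the scheme in Lemma~\ref{lem:scheme}. A configuration that is infected on $(3\Z)^d$ and healthy elsewhere, on a large enough cube, belongs to both $W_k^H$ and $W_k^I$. This pattern can be forced in the interior of any cube whose interior contains a healthy and an infected host. Indeed, we kill all the infected hosts of the cube but this one, fill the rest of the cube with healthy hosts, infect its interior, kill the infected hosts outside $(3\Z)^d$, and refill the empty sites from the boundary. In particular, the probability of creating a translate of the pattern around a given pair of neighbors in states 1 and 2 is bounded below. By the conditional Borel--Cantelli lemma and Lemma~\ref{lem:tails}, this proves~\eqref{eq:holes} for $A=I$.

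Choose $k$ and an integer $r$ so that the right-hand side of~\eqref{eq:tails} is less than $1/4$ for both schemes. If $\xi_0$ contains both types, then $\xi_1\in W_k^H\cap W_k^I$ with some probability $p>0$. For all large $t$, with probability at least $p/2$, at time $t-1$ there is an infected site in $x+[-r,r]^d$ and an $H$-site in the disjoint cube $x+3re_1+[-r,r]^d$. On this event we can force $x$ to be infected at time $t$, with a probability that is bounded below. The statement about the healthy hosts is Theorem~\ref{th:host}.
\end{demo}

\begin{demo}{Corollary~\ref{cor:stationary}}
Start from a translation invariant distribution under which both types are almost surely present. By the Poincar\'e recurrence theorem, there is almost surely a vector $y$ such that $\xi_0(x)=1$ and $\xi_0(x+y)=2$ for infinitely many $x$. Fix an integer $t\ge1$. In disjoint cubes around such pairs, we can independently force two neighbors into states 1 and 2 by time one, and require that no further mark occur until time $t$. It follows that $P(S_I)=P(S_H)=1$.

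Let $\nu$ be a limit point of the time averages of the law of $\xi_t$. It is translation invariant, and it is stationary because the process is Feller~\cite[Proposition~I.1.8]{L85}. By~\eqref{eq:holes} and Fatou's lemma, for $A=H$ and $A=I$,
$$ \nu\big(\hbox{there is no $A$-site in } [-r,r]^d\big)\le C\exp\big(-c\,r^{d-1/2}\big). $$
So there are $H$-sites and infected sites $\nu$-almost surely, and infinitely many of each by translation invariance. This concludes the proof when $\delta=0$. When $\delta>0$, infinitely many of the infected hosts are healthy one unit of time later, and the result follows from stationarity.
\end{demo}

\end{document}
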